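# A lower bound on the time to a cosmological singularity from stability and the strength of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing limits on the time left before a future cosmological singularity are either tied to a parameterization of the expansion (2.8 Gyr for five forms of the Hubble rate) or extremely weak (30 yr from Solar System dynamics). We derive a limit that leaves the future expansion history arbitrary. In stable Horndeski theories, and in conformally coupled theories with any number of scalars, a Big Rip or Big Freeze at time $t_s$ requires $\int_{t_0}^{t_s}\beta^2dt\ge4/\Theta_0$ under mild regularity conditions. Here $\beta^2$ is the strength of the scalar force relative to gravity, and $\Theta_0$ reduces to $H_0$ in General Relativity. The constant 4 is optimal. Using DESI distances, we find $t_s-t_0>72$ Gyr for every stable $f(R)$ theory with a non-negative potential. For luminal Horndeski theories, growth and lensing data give 38 Gyr, or 250 Gyr if the Planck mass is constant, provided the force grows no faster than the dark energy fraction. We also prove that no such limit exists for singularities of types II and IV.

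## I. Introduction

The fate of the universe depends on dark energy, whose nature is unknown. A cosmological constant leads to de Sitter space. A component that violates the null energy condition (NEC) can instead make the expansion rate diverge in a finite time [1, 2]. One would like observations to tell us how distant such an event must be.

The answer is simple for a constant equation of state [1], where the time becomes very long as $w\to-1$, but it rests entirely on that extrapolation. Beltrán Jiménez, Lazkoz, Sáez-Gómez and Salzano [3] sought a more general limit. They fitted five singular forms of $H(t)$ to background data and found $t_s-t_0\gtrsim2.8$ Gyr. Other forms allow a sudden singularity within ten million years [4]. Recently, Scherrer and Trivedi [5] stressed that cosmological data cannot exclude an imminent Big Rip if dark energy is unrestricted. They obtained $t_s-t_0>30$ yr from the Solar System. The time to a recollapse is a separate problem [6], which we do not treat.

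These limits on singularities do not require the dark energy to be stable. It is known that stable NEC violation needs a modification of gravity (see, e.g., [7]), and two quantitative results are close to ours. Gannouji, Polarski, Ranquet and Starobinsky [8] showed that power-law Brans–Dicke solutions can be phantom only by an amount of order $1/\omega_{\rm BD}$. Libanov, Mironov and Rubakov, and Kobayashi [9], used gradient stability to find a monotonic quantity that obstructs non-singular cosmologies.

Our purpose is to turn stability into a limit on $t_s$ for arbitrary solutions. The coefficient that must be positive for gradient stability also appears in the denominator of the scalar force. Eliminating it bounds the rate of NEC violation by a quantity that surveys measure. Thus Ref. [3] fixes $H(t)$ and leaves the theory open, whereas we specify a broad class of theories and leave $H(t)$ open.

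Section II recalls the types of singularity. Section III introduces the theories and Section IV the data. The bounds are derived in Section V and summarized in Section VI.

## II. Future cosmological singularities

We consider an expanding, spatially flat universe,

$$ds^2=-dt^2+a^2(t)\,d\mathbf x^2,\qquad H=\dot a/a. \tag{1}$$

Matter is minimally coupled to this metric and has $\rho\ge0$ and $\rho+p\ge0$. A subscript 0 denotes the present, with $a_0=1$. Following [2], we distinguish four behaviours as $t\to t_s<\infty$:

- **Type I (Big Rip):** $a\to\infty$ and $H\to\infty$.
- **Type II (sudden):** $a$ and $H$ stay finite, and $\dot H$ diverges.
- **Type III (Big Freeze):** $a$ stays finite and $H\to\infty$.
- **Type IV:** $a$, $H$ and $\dot H$ stay finite, and a higher derivative diverges.

Types II and IV are weak, and geodesics can be continued through them [10]. Types I and III have a divergent effective density and are our main concern. The 2.8 Gyr limit of Ref. [3] comes from a type III model.

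## III. The models

### A. Horndeski theories

Linear perturbations in a Horndeski theory are described by the effective Planck mass $M(t)$ and the functions $\alpha_K$, $\alpha_B$, $\alpha_M=d\ln M^2/d\ln a$ and $\alpha_T=c_T^2-1$. We use the conventions of [11]. Ghost and gradient instabilities are absent when $M^2$, $c_T^2$, $D=\alpha_K+\frac32\alpha_B^2$ and $c_s^2$ are positive. The sound speed is given by Eq. (3.13) of [11]:

$$H^2Dc_s^2=-(2-\alpha_B)(\dot H-H\lambda)+H\dot\alpha_B-\frac{\rho+p}{M^2}, \tag{2}$$

where

$$\lambda\equiv H\left[\tfrac12\alpha_B(1+\alpha_T)+\alpha_M-\alpha_T\right]. \tag{3}$$

Inside the sound horizon and the Compton wavelength of the scalar, matter clusters with the coupling given by Eqs. (26) and (30) of [12]:

$$G_{\rm eff}=\frac{c_T^2+\beta^2}{8\pi M^2},\qquad \beta^2\equiv\frac{2\lambda^2}{H^2Dc_s^2}. \tag{4}$$

We take the second formula as the definition of $\beta\ge0$. The quasi-static approximation is therefore needed only when $\beta$ is compared with data.

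Now define

$$\Theta=H\left(1-\frac{\alpha_B}{2}\right),\qquad \mathcal G=\frac12H^2Dc_s^2,\qquad m=\frac{\rho+p}{2M^2}.$$

Since $2\dot\Theta=(2-\alpha_B)\dot H-H\dot\alpha_B$, Eqs. (2)–(4) give the three relations on which the paper rests:

$$\dot\Theta=\Theta\lambda-\mathcal G-m,\qquad \mathcal G\ge0,\quad m\ge0, \tag{5}$$

$$\lambda^2\le\beta^2\mathcal G, \tag{6}$$

$$\frac{d}{dt}\ln(aM^2)=\lambda+c_T^2\Theta. \tag{7}$$

For a single field, (6) is an equality. We assume throughout that $c_T$ is bounded and that $\Theta>0$. The latter means $\alpha_B<2$, which is the branch containing General Relativity.

### B. Conformally coupled scalars and $f(R)$

The same relations hold for any number of fields with action [13]

$$S=\frac{M_*^2}{2}\int d^4x\sqrt{-g_*}\left[R_*-2\gamma_{IJ}\,\partial\varphi^I\!\cdot\partial\varphi^J-2U\right]+S_m[C^2(\varphi)g_*], \tag{8}$$

where $\gamma_{IJ}(\varphi)$ is positive definite. Here $c_T=1$, $M=M_*/C$, and the force has relative strength $\beta^2=\gamma^{IJ}\partial_I\ln C\,\partial_J\ln C$.

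The physical time and scale factor obey $dt=C\,dt_*$ and $a=Ca_*$. Set

$$\Theta=H_*/C,\qquad \lambda=-\dot C/C,\qquad \mathcal G=\gamma_{IJ}\dot\varphi^I\dot\varphi^J.$$

The Einstein-frame equation $dH_*/dt_*=-C^2(\mathcal G+m)$ is then (5), and the Cauchy–Schwarz inequality gives (6). Also $H=\Theta-\lambda$ and $\dot M/M=\lambda$, which gives (7).

The Friedmann equation reads $3\Theta^2=\mathcal G+U/C^2+\rho/M^2$. If $U\ge0$ and $\rho>0$, then $\Theta$ never vanishes and $\mathcal G<3\Theta^2$. Hence

$$|H-\Theta|\le\sqrt3\,\beta\,|\Theta|, \tag{9}$$

with strict inequality when $\beta>0$.

Metric $f(R)$ gravity with $f'>0$ and $f''>0$ is the one-field case with $\beta^2=1/3$ exactly, and $U\ge0$ means $Rf'\ge f$. By (9), $\Theta$ then has the sign of $H$, so $\Theta>0$ is automatic.

### C. Explicit realizations

To test the optimality of our bounds we need theories with prescribed backgrounds. We use kinetic gravity braiding [14], $\mathcal L=\frac12M^2R+K-G_3\Box\phi$ with constant $M$, and an inverse construction like that of [15].

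Choose smooth functions $\lambda(t)$ and $\mathcal G(t)>0$. Solve (5) together with the dust equation $\dot m=-3Hm$, where $H=\Theta+\lambda$. With $X=-\frac12(\partial\phi)^2$, take

$$G_3=g(\phi)X,\qquad K=k_0(\phi)+k_1(\phi)\left(X-\tfrac12\right)+\tfrac12k_2(\phi)\left(X-\tfrac12\right)^2. \tag{10}$$

On the trajectory $\phi=t$ one has $M^2H\alpha_B=g$, so we set $g=2M^2\lambda$. The Friedmann equations become

$$3M^2H^2=\rho+k_1-k_0+3Hg-\tfrac12\dot g,\qquad -M^2(2\dot H+3H^2)=k_0-\tfrac12\dot g.$$

They fix $k_0$ and $k_1$, and the scalar equation follows from the Bianchi identity. Finally,

$$M^2H^2\alpha_K=k_1+k_2-2\dot g+6Hg,$$

so $k_2$ can be chosen to make $D=2\mathcal G/H^2$. Every choice of $\lambda$ and $\mathcal G>0$ is thus realized by a stable theory with $c_s=c_T=1$.

## IV. Data

We use published measurements and perform no new fit. Each input is taken at its $2\sigma$ limit.

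### A. Baryon acoustic oscillations

The only background quantity that we need is the time

$$\tau\equiv2\int_{t_1}^{t_0}a^2dt=\int_0^{2.33}\frac{2\,dz}{(1+z)^3H(z)}, \tag{11}$$

where $t_1$ corresponds to $z=2.33$. It can be bounded directly by the distances $D_i=\int_0^{z_i}dz/H$ in Table I.

Suppose that $H$ is non-decreasing in $z$ over this range, as the radial BAO data indicate [16]. Both $(1+z)^{-3}$ and $1/H$ are then non-increasing. Chebyshev's integral inequality in each redshift interval gives

$$\tau\ge\sum_i\frac{a_{i-1}^2-a_i^2}{z_i-z_{i-1}}\,(D_i-D_{i-1})\equiv\sum_ic_iD_i, \tag{12}$$

with $a_i=1/(1+z_i)$ and $z_0=D_0=0$. With no assumption on the shape of $H$, one still has

$$\tau\ge\sum_i2a_i^3(D_i-D_{i-1})\equiv\sum_i\tilde c_iD_i.$$

| $z_i$ | $D_i/r_d$ | $c_i$ | $\tilde c_i$ |
|---|---|---|---|
| 0.510 | $13.588\pm0.167$ | 0.6162 | 0.1781 |
| 0.706 | $17.351\pm0.177$ | 0.1502 | 0.1263 |
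| 0.934 | $21.576\pm0.152$ | 0.1232 | 0.1165 |
| 1.321 | $27.601\pm0.318$ | 0.1166 | 0.1058 |
| 2.330 | $38.988\pm0.531$ | 0.0946 | 0.0542 |

*Table I. DESI DR2 comoving distances [16] and their weights in the two lower bounds on $\tau$.*

Treating the bins as independent, the two sums are $(20.54\pm0.12)\,r_d$ and $(12.16\pm0.06)\,r_d$. Standard early-universe physics gives $r_d=147.05$ Mpc to 0.2% [16], a light-travel time of 0.4796 Gyr. Therefore

$$\tau>9.7\ {\rm Gyr}, \tag{13}$$

or $\tau>5.7$ Gyr without the monotonicity assumption.

### B. Growth of structure and lensing

Ishak et al. [17] fitted the clustering and lensing couplings $\mu$ and $\Sigma$, with deviations from unity proportional to $\Omega_{\rm DE}(a)$. From DESI, CMB, DES and supernova data they found the present deviations

$$\mu_0=0.05\pm0.22,\qquad \Sigma_0=0.008\pm0.045. \tag{14}$$

Their $w_0w_a$ background gives slightly smaller upper limits. In using (14) we adopt their time dependence for the past, set $c_T=1$, and assume that (4) applies on survey scales. We write $\beta_p^2$ for an upper limit on $\beta^2$ between $t_1$ and $t_0$.

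If $M$ is constant, then $\mu=\Sigma=1+\beta^2$, and the limit on $\Sigma_0$ gives $\beta_p^2=0.10$.

### C. Nucleosynthesis

If $M$ runs from an early value $M_e$, then $\mu=(1+\beta^2)M_e^2/M^2$. We take the running to be monotonic in the past and the force to be screened locally, so that $G_{\rm BBN}/G_0=M_0^2/M_e^2$.

The $2\sigma$ result $G_{\rm BBN}/G_0=0.99^{+0.06}_{-0.05}$ [18] then gives $M^2\ge0.95\,M_0^2$ in the past. Together with (14), it also gives $1+\beta^2\le1.49\times1.05$, so we take $\beta_p^2=0.57$.

## V. Results

### A. The time to a singularity

Consider a solution of (5)–(7) on $[t_0,t_s)$. Suppose that at least one of the following holds:

1. $a\to\infty$, with $M$ bounded away from zero.
2. $H$ is unbounded, with $\sup\alpha_B<2$.
3. $H$ is unbounded in a theory (8) with $U\ge0$, $\rho>0$ and bounded $\beta$.

Our main result is that

$$\boxed{\ \int_{t_0}^{t_s}\beta^2\,dt\ \ge\ \frac{4}{\Theta_0}\ } \tag{15}$$

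In particular, if the time average of $\beta^2$ is at most $\bar\beta^2$, then

$$t_s-t_0\ge\frac{4}{\bar\beta^2\,\Theta_0}. \tag{16}$$

To prove this, note that (6) implies $\Theta\lambda\le\beta\Theta\sqrt{\mathcal G}\le\mathcal G+\frac14\beta^2\Theta^2$. Inserting this in (5) eliminates both $\lambda$ and $\mathcal G$:

$$\dot\Theta\le\tfrac14\beta^2\Theta^2-m. \tag{17}$$

Assume, contrary to (15), that $B\equiv\int_{t_0}^{t_s}\beta^2dt<4/\Theta_0$. Equation (17) gives $d(1/\Theta)/dt\ge-\beta^2/4$, so

$$\Theta\le\Theta_{\max}\equiv\frac{\Theta_0}{1-\Theta_0B/4}<\infty. \tag{18}$$

This excludes case 2, because $H=\Theta/(1-\alpha_B/2)$. It excludes case 3 by (9).

For case 1, use instead $\Theta\lambda\le\frac12\mathcal G+\frac12\beta^2\Theta^2$. Equation (5) then gives $\mathcal G\le\beta^2\Theta^2-2\dot\Theta$. Integrating, and applying (6) with the Cauchy–Schwarz inequality, we obtain

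$$\int_{t_0}^{t_s}\mathcal G\,dt\le B\Theta_{\max}^2+2\Theta_0,\qquad \int_{t_0}^{t_s}|\lambda|\,dt\le\left(B\int_{t_0}^{t_s}\mathcal G\,dt\right)^{1/2}<\infty.$$

By (7), $aM^2$ is bounded. This excludes case 1 and completes the proof.

No limit has been placed on how quickly $w$ or the functions $\alpha_i$ may change. An abrupt future transition therefore cannot evade (15).

### B. The present value of $\Theta$

If $\alpha_B(t_0)\ge0$, then $\Theta_0\le H_0$, and (16) holds with $H_0$ in place of $\Theta_0$. For either sign of the braiding, stability in the past bounds $\Theta_0$ in terms of $\tau$.

Let $y=1/\Theta$ and $v=\lambda/\Theta$. On $[t_1,t_0]$, Eqs. (5) and (6) give $\dot y\ge-v+v^2/\beta_p^2$. If $b(t)$ satisfies $\dot b/b=\Theta+\epsilon\lambda$ with $\epsilon=\pm1$, then

$$\frac1{b^2}\frac{d(b^2y)}{dt}\ge2-(1-2\epsilon)v+\frac{v^2}{\beta_p^2}\ge2-\frac{(1-2\epsilon)^2\beta_p^2}{4}. \tag{19}$$

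We multiply by $b^2$, integrate from $t_1$ to $t_0$, and use $y(t_1)>0$.

For luminal Horndeski theories take $b=aM^2$, which has $\epsilon=1$ by (7). If $M^2\ge rM_0^2$ in the past and $\beta_p^2<8$, then

$$\frac1{\Theta_0}\ge r^2\left(1-\frac{\beta_p^2}{8}\right)\tau. \tag{20}$$

For the theories (8) we may take $b=a$, which has $\epsilon=-1$. No information on $M$ is then needed:

$$\frac1{\Theta_0}\ge\left(1-\frac{9\beta_p^2}{8}\right)\tau. \tag{21}$$

### C. Observational limits

In $f(R)$ gravity the theory fixes $\beta^2=1/3$, so nothing has to be extrapolated. For every $f$ with $f'>0$, $f''>0$ and $Rf'\ge f$, Eqs. (13), (16) and (21) give

$$t_s-t_0\ge\tfrac{15}{2}\,\tau>72\ {\rm Gyr}. \tag{22}$$

Like the limit of Ref. [3], this uses background data only. It is about 25 times longer and holds for a free function $f$.

For general Horndeski theories, some assumption about the future force is unavoidable, as Section V D shows. We consider two:

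- **Saturating force.** The force grows at most in proportion to $\Omega_{\rm DE}\le1$, continuing the form fitted in [17]. For $\Omega_{{\rm DE},0}\ge0.68$ we may take $\bar\beta^2=\beta_p^2/0.68$ in (16).
- **Growing force.** The force may grow without bound, as $\beta^2\le\beta_p^2(t/t_0)^2$. This continues forever the growth rate that $\Omega_\Lambda$ had in the matter era. Then (15) gives $(t_s/t_0)^3\ge1+12/(\beta_p^2\Theta_0t_0)$, where we use $t_0=13.8$ Gyr.

| Theory | $\beta_p^2$ | $\bar\beta^2$ | $1/\Theta_0$ | $t_s-t_0$, saturating | $t_s-t_0$, growing |
|---|---|---|---|---|---|
| Horndeski, running $M$ | 0.57 | 0.84 | $>8.1$ | $>38$ | $>18$ |
| Horndeski, constant $M$ | 0.10 | 0.15 | $>9.5$ | $>250$ | $>46$ |
| $f(R)$ | 1/3 | 1/3 | $>6.0$ | $>72$ | not applicable |

*Table II. Lower limits, in Gyr, for singularities of types I and III under the conditions of Section V A. Without the monotonicity assumption of Section IV A, the fifth column becomes 22, 150 and 42 Gyr.*

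Equation (15) can also be read with no extrapolation of the force. Even for the first row, a singularity 2.8 Gyr from now would require a scalar force averaging more than 11 times the strength of gravity until then.

### D. Optimality and weak singularities

In the construction of Section III C, fix any constant $\beta>0$. Take $\lambda=\frac12\beta^2\Theta$ and $\mathcal G=\frac14\beta^2\Theta^2$, so that (17) is an equality and $H=(1+\beta^2/2)\Theta$. Substitution verifies the solution

$$\Theta^2=E\,a^{\beta^2/(2+\beta^2)}+\frac{2m_0\,a^{-3}}{3+2\beta^2},\qquad E=\Theta_0^2-\frac{2m_0}{3+2\beta^2}. \tag{23}$$

For $E>0$ it ends in a Big Rip after a time

$$t_s-t_0=\int_1^\infty\frac{da}{aH}\le\frac{4}{\beta^2\sqrt E}. \tag{24}$$

When $m_0=0$ this is an equality with $E=\Theta_0^2$. The constant 4 is therefore optimal for every $\beta$. The cubic-potential Brans–Dicke solution discussed in [8] also saturates (15), since it has $\Theta=4(2\omega_{\rm BD}+3)/(t_s-t)$ and $\beta^2=1/(2\omega_{\rm BD}+3)$.

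Because $\lambda$ and $\mathcal G>0$ are free, (23) can be joined smoothly to any past history of the models (10). The joining interval can be so short that $\Theta$, $m$ and $\int\beta^2dt$ change arbitrarily little. For $\Theta_0=H_0$ and $\Omega_m=0.3$ we have $E\ge0.7H_0^2$, so including matter could improve (16) by at most 20%. Taking $\beta$ large produces a stable Big Rip arbitrarily soon with the past unchanged. A restriction on the future force is thus necessary.

For types II and IV, even that restriction gives no limit. Start from any smooth model (10), choose any $t_s>t_0$ within its domain, keep $\lambda(t)$, and replace

$$\mathcal G\to\mathcal G+\delta\,\chi(t)\,(t_s-t)^\nu,\qquad \nu=\pm\tfrac12. \tag{25}$$

Here $\chi\ge0$ is smooth, vanishes for $t\le t_0$, and equals 1 near $t_s$. The added term is integrable, so for small $\delta>0$ the functions $\Theta$, $H$ and $a$ remain finite and positive. The past is unchanged, the model stays stable, and $\beta^2=\lambda^2/\mathcal G$ does not increase.

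However, (5) shows that $\dot H\to-\infty$ for $\nu=-\frac12$, while $\dot H$ stays finite and $\ddot H\to\infty$ for $\nu=\frac12$. Singularities of types II and IV can therefore occur arbitrarily soon. Any limit on them, including those for models D and E of Ref. [3], depends on the parameterization.

### E. The singular parameterizations of Ref. [3]

Stability also restricts which singularities can occur at all. Equations (5) and (7) give

$$\frac{d}{dt}\frac{\Theta}{aM^2}=-\frac{c_T^2\Theta^2+\mathcal G+m}{aM^2}\le0, \tag{26}$$

which is the monotonicity property of [9]. Thus $\Theta$ is bounded whenever $aM^2$ is. If $M$ is bounded and $\sup\alpha_B<2$, no type III singularity occurs at any time. This excludes models B and C of Ref. [3].

For constant $M$, $c_T=1$ and $\beta\le\bar\beta$, we can say more, even if $\alpha_B\to2$. Put $s=\sqrt{1+\bar\beta^2}$ and $k=(s-1)/(s+1)$. Using $\lambda=H-\Theta$ and $\mathcal G\ge\lambda^2/\bar\beta^2$ in (5), we find

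$$a^k\frac{d}{dt}\frac{\Theta}{a^k}\le\Theta(H-\Theta)-\frac{(H-\Theta)^2}{\bar\beta^2}-kH\Theta=-\frac{(H-s\Theta)^2}{\bar\beta^2}.$$

Since $\Theta>0$, it follows that

$$\Theta\le\Theta_0a^k,\qquad \int_{t_0}^{t_s}\frac{(H-s\Theta)^2}{a^k}\,dt\le\bar\beta^2\Theta_0. \tag{27}$$

If $a$ is bounded, $H$ must therefore be square integrable. Model B, which sets the 2.8 Gyr limit, has $H\propto(t_s-t)^{-1/2}$ near $t_s$. It is excluded for every finite $\bar\beta$.

Model A has $H=2/(3t)+h/(t_s-t)$, with $h=2nx_s/3$ in the notation of [3]. If $kh<1$, the first inequality in (27) gives $\Theta/H\to0$. The integrand in the second then behaves as $(t_s-t)^{kh-2}$ and is not integrable. Hence

$$h\ge\frac{s+1}{s-1}>1. \tag{28}$$

The central values $n=0.27$ and $x_s=2.17$ of [3] give $h=0.39$, which no bounded force can support in this class. For $\bar\beta^2=0.15$ one needs $h>28$, and so $t_s-t_0>28/H_0$.

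## VI. Conclusion

In the stable scalar–tensor theories considered here, a Big Rip or Big Freeze requires the time integral of the relative scalar force to reach $4/\Theta_0$. This bound is sharp and holds for any future expansion history.

Distances alone then place these singularities more than 72 Gyr away in every stable $f(R)$ theory with a non-negative potential. In luminal Horndeski theories with a saturating force, the limit is 38 Gyr, or 250 Gyr for a constant Planck mass. These figures exceed the 2.8 Gyr of Ref. [3] by one to two orders of magnitude. The weak singularities of types II and IV admit no such limit.

The Horndeski figures depend on the assumptions of Sections IV and V C, whereas the inequality (15) does not. The inequality does not cover ghost fields, theories beyond Horndeski, vector–tensor theories or the branch $\alpha_B>2$. Within its domain, the limit on the remaining time grows as $1/\bar\beta^2$, so tighter cosmological tests of gravity will lengthen it directly.
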